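\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}[theorem]{(Informal) Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gnorm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\iprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Approximation Guarantee\\ for Adversarially Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent A projection can summarize a data set well and still be very sensitive to small changes in the coordinates of its input. Adversarially robust PCA asks for the best rank-$r$ projection among those with a given bound on the $q\to2$ operator norm. Awasthi, Chatziafratis, Chen and Vijayaraghavan gave constant factor bicriteria approximations for this problem, with one algorithm for Frobenius error and another for spectral error. This paper contains two results.

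\smallskip
\noindent\textbullet~A self-contained proof of their theorem, about a page long, with the same or better constants. One rounding procedure and one analysis cover both norms.

\smallskip
\noindent\textbullet~A sharper guarantee, which needs a short additional argument for each norm. At rank $r$, the squared error can be brought within a factor $1+\gamma$ of the optimum. The earlier factors were $2+\gamma$ and $3+\gamma$, and we lose nothing further in robustness.

\section{Introduction}

The output of a learned model can often be changed by a perturbation that is tiny in every coordinate~\cite{Szegedy}. Many learning pipelines begin with principal component analysis (PCA), so it is natural to ask for stability already at this stage. If a point moves by $\delta$ in the $\ell_q$ norm, its image under an orthogonal projection $\Pi$ moves by at most $\delta\norm{\Pi}_{q\to2}$ in Euclidean norm, where
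\[
\norm{\Pi}_{q\to2}=\max_{\norm{x}_q\le1}\norm{\Pi x}_2 .
\]
We call $\Pi$ \emph{$(\kappa,q)$-robust} if $\norm{\Pi}_{q\to2}\le\kappa$. Awasthi, Chatziafratis, Chen and Vijayaraghavan~\cite{ACCV} introduced the following problem. The input is a data matrix $A\in\R^{n\times m}$, a rank $1\le r\le n$, and parameters $q\in[2,\infty]$ and $\kappa\ge1$. The goal is to solve
\begin{equation}\label{eq:problem}
\OPT=\min\big\{\gnorm{A-\Pi A}^2:\ \Pi\text{ is a $(\kappa,q)$-robust projection of rank at most }r\big\}.
\end{equation}
Throughout, $\gnorm{\cdot}$ is either the Frobenius norm or the spectral norm.

\paragraph{Connection to sparse PCA.}
For $q=\infty$, a rank-one projection $vv^\top$ is robust exactly when $\norm{v}_1\le\kappa$. Problem~\eqref{eq:problem} therefore includes the minimization form of $\ell_1$-sparse PCA, and solving it exactly is hard under the small set expansion hypothesis~\cite{CPR,ACCV}. The main theorem of~\cite{ACCV} approximates $\OPT$ within a constant factor after relaxing $\kappa$ by a constant factor. That paper then uses the theorem to handle corrupted training data and to cluster robustly. Our subject is the approximation theorem itself.

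\section{Our Results}

\subsection{Guarantees for Robust Low-Rank Projections}

\begin{itheorem}\label{ithm}
For either norm and every $\gamma>0$, one can find in polynomial time two projections $P$ and $\hPi$, both with $q\to2$ norm $O(\sqrt{1+1/\gamma})\cdot\kappa$. The projection $P$ has rank at most $(1+1/\gamma)r$ and squared error at most $(1+\gamma)\OPT$. The projection $\hPi$ has rank at most $r$ and squared error at most $(2+\gamma)\OPT$.
\end{itheorem}

The formal statement is Theorem~\ref{thm:main}. It implies Theorem~2.1 of~\cite{ACCV} together with its formal versions, Theorems~B.1 and~B.8 there. Theorem~\ref{thm:sharp} goes further and attains the error of $P$ with the rank of $\hPi$. Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{llccc}
\toprule
Result & Norm & Rank & $\norm{\Pi}_{q\to2}^2/(C_q\kappa^2)$ & $\gnorm{A-\Pi A}^2/\OPT$\\
\midrule
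\cite[Theorem B.1]{ACCV} & Frobenius & $r$ & $1+1/\gamma$ & $2+\gamma$\\
 & & $(1+1/\gamma)r$ & $1+1/\gamma$ & $1+\gamma$\\
\cite[Theorem B.8]{ACCV} & spectral & $r$ & $1+2/\gamma$ & $3+\gamma$\\
 & & $(1+2/\gamma)r$ & $1+2/\gamma$ & $1+\gamma$\\
\midrule
Theorem~\ref{thm:main} & both & $r$ & $1+1/\gamma$ & $2+\gamma$\\
 & & $(1+1/\gamma)r$ & $1+1/\gamma$ & $1+\gamma$\\
Theorem~\ref{thm:sharp} & both & $r$ & $1+1/\gamma$ & $1+\gamma$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on rank, robustness and error. The constant $C_q\le\pi/2$, defined in~\eqref{eq:Cq}, is the one called $C_G(q)$ in~\cite{ACCV}.}\label{tab}
\end{table}

\subsection{Proof Sketch and Technical Overview}

We work in the positive semidefinite order. Robustness is certified by a diagonal upper bound $\Pi\preceq\diag(d)$, which passes to smaller matrices by transitivity. Let $X$ solve the resulting convex relaxation, and let $P$ project onto its eigenvectors of eigenvalue at least $\gamma/(1+\gamma)$. Then
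\[
P\preceq(1+1/\gamma)X\qquad\text{and}\qquad I-P\preceq(1+\gamma)(I-X).
\]
The first inequality bounds the rank and robustness of $P$. The second bounds its error, in whichever norm we are using.

At this point $X$ can be discarded. Every subspace of a robust subspace is robust, so reducing the rank to $r$ inside the range of $P$ is an \emph{unconstrained} problem. Ordinary PCA does it at the cost of one more $\OPT$.

\paragraph{What becomes simpler.}
The relaxation and the idea of keeping the large eigenvalues both come from~\cite{ACCV}. Three parts of the proof given there are no longer needed.
\begin{enumerate}
\item \emph{Two rounding analyses.} For Frobenius error, \cite{ACCV} proves a truncation lemma and selects eigenvectors of $X$ greedily. For spectral error, it proves a second truncation bound and analyzes a low-rank approximation of $A^\top PA$, paying for the truncation twice. The two inequalities above and one use of the Eckart--Young theorem replace all of this.
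\item \emph{The theory of monotone norms.} The $q\to2$ norm is not monotone, so \cite{ACCV} passes to the $q\to q^*$ norm, proves that it is monotone, and optimizes with approximate separation oracles. Here the certificate $d$ does this work.
\item \emph{The detour through a second semidefinite program.} In~\cite{ACCV}, the diagonal constraint is justified by quoting an integrality gap bound and then computing a Lagrangian dual. We justify it directly, with one separating hyperplane and one Gaussian vector, and quote no Grothendieck-type inequality.
\end{enumerate}

\subsection{Related Work}

The closest work is~\cite{ACCV}, and we know of no other proof of its theorem. Our program combines the programs called CP2 and CP4 there. Later papers use a related relaxation for statistical estimation~\cite{ACV}, and find robust projections heuristically in order to certify neural networks~\cite{AJRV}.

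\paragraph{Diagonal certificates.}
Lemma~\ref{lem:diag} is known, and its proof is the classical Gaussian argument. For $q=\infty$ it combines the little Grothendieck theorem with Pietsch factorization~\cite{Pisier}; Tropp~\cite{Tropp} showed how to compute this factorization by convex programming. For general $q$ it is the dual form of the bound of Nesterov~\cite{Nesterov} and Steinberg~\cite{Steinberg} used in~\cite{ACCV}.

\paragraph{Low-rank approximation inside a subspace.}
Running PCA after projecting onto a subspace is standard in randomized linear algebra. Our estimate for this step is the one in Boutsidis, Drineas and Magdon-Ismail~\cite[Section 2.2]{BDM}, which builds on~\cite{HMT}. In Section~\ref{sec:sharp}, the Frobenius case uses Ky Fan's maximum principle~\cite{Fan}, and the spectral case uses a reweighting due to Sou and Rantzer~\cite{SR} (see also~\cite{KW}). We prove each of these steps where it is used. Our contribution is to combine them with the relaxation of~\cite{ACCV}, which shortens the proof and improves the guarantee.

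\section{Notation and Preliminaries}

\paragraph{Norms.}
Let $p=q/(q-1)\in[1,2]$ and $s=q/(q-2)\in[1,\infty]$ be the conjugate exponents of $q$ and $q/2$. Thus $p=s=1$ when $q=\infty$. Set
\begin{equation}\label{eq:Cq}
C_q=\big(\E|\xi|^p\big)^{-2/p},\qquad \xi\sim N(0,1),
\end{equation}
so that $1=C_2\le C_q\le C_\infty=\pi/2$. All projections are orthogonal. We write $\iprod{S,T}=\tr(S^\top T)$, and $S\preceq T$ if $T-S$ is positive semidefinite. For projections, $\Pi\preceq P$ means that the range of $\Pi$ lies in the range of $P$.

\paragraph{The error.}
For a symmetric $n\times n$ matrix $S$, let
\[
\err(S)=\tr(A^\top SA)\quad\text{(Frobenius case)},\qquad
\err(S)=\lambda_{\max}(A^\top SA)\quad\text{(spectral case)}.
\]
In both cases $\err$ is monotone with respect to $\preceq$, positively homogeneous and subadditive. For a projection $Q$ we have $\err(Q)=\gnorm{QA}^2$.

\paragraph{PCA.}
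The \emph{rank-$r$ PCA projection} of a matrix $B$ is the projection $\Pi$ onto the left singular vectors of its $r$ largest nonzero singular values (all of them, if there are fewer than $r$). Its range lies in the column space of $B$. The Eckart--Young theorem says that, in both norms, $\gnorm{B-\Pi B}\le\gnorm{B-B'}$ whenever $\rank B'\le r$.

\subsection{Diagonal Certificates of Robustness}

\begin{lemma}\label{lem:diag}
Let $\Pi$ be a projection.
\begin{enumerate}
\item[(a)] If $\Pi\preceq\diag(d)$, then $\norm{\Pi}_{q\to2}^2\le\norm{d}_s$.
\item[(b)] If $\norm{\Pi}_{q\to2}\le\kappa$, then $\Pi\preceq\diag(d)$ for some $d\in\R^n$ with $\norm{d}_s\le C_q\kappa^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By H\"older's inequality, $\norm{\Pi x}_2^2=x^\top\Pi x\le\sum_i d_ix_i^2\le\norm{d}_s\norm{x}_q^2$.

(b) Suppose there is no such $d$. Then a hyperplane strictly separates the compact convex set $\{\diag(d)-\Pi:\norm{d}_s\le C_q\kappa^2\}$ from the positive semidefinite cone. That is, some $Y\succeq0$ satisfies $\iprod{Y,\diag(d)}<\iprod{Y,\Pi}$ whenever $\norm{d}_s\le C_q\kappa^2$.

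Draw $g\sim N(0,Y)$ and put $h=\Pi g$. Let $a_i$ and $b_i$ be the standard deviations of $g_i$ and $h_i$. Then $Y_{ii}=a_i^2$ and $\iprod{Y,\Pi}=\E\iprod{g,h}=\E\norm{h}_2^2=\norm{b}_2^2$. Maximizing over $d$ gives
\begin{equation}\label{eq:sep}
\sqrt{C_q}\,\kappa\,\norm{a}_q<\norm{b}_2 .
\end{equation}
On the other hand, $\norm{h}_p=\max_{\norm{x}_q\le1}\iprod{h,\Pi x}\le\kappa\norm{h}_2$. Since each $h_i$ is a centered Gaussian and $p\le2$,
\[
\norm{b}_p=\sqrt{C_q}\,\big(\E\norm{h}_p^p\big)^{1/p}\le\sqrt{C_q}\,\kappa\,\big(\E\norm{h}_2^p\big)^{1/p}\le\sqrt{C_q}\,\kappa\,\norm{b}_2 .
\]
The Cauchy--Schwarz and H\"older inequalities now give
\[
\norm{b}_2^2=\sum_i\E[g_ih_i]\le\sum_i a_ib_i\le\norm{a}_q\norm{b}_p\le\sqrt{C_q}\,\kappa\,\norm{a}_q\norm{b}_2,
\]
which contradicts~\eqref{eq:sep}.
\end{proof}

\section{Worst-case Approximation Guarantees}

Fix a projection $\Pi^*$ attaining the minimum in~\eqref{eq:problem}. Section~\ref{sec:main} proves the theorem of~\cite{ACCV}. Section~\ref{sec:sharp} is needed only for the sharper bound.

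\subsection{Approximations in Frobenius and Spectral Norm}\label{sec:main}

\begin{theorem}\label{thm:main}
For either norm and every $\gamma>0$, the polynomial time algorithm in Figure~\ref{fig:alg} returns projections $\hPi\preceq P$. Both have $q\to2$ norm at most $\sqrt{C_q(1+1/\gamma)}\,\kappa$, and
\begin{align*}
\rank P&\le(1+1/\gamma)\,r, & \gnorm{A-PA}^2&\le(1+\gamma)\,\OPT,\\
\rank\hPi&\le r, & \gnorm{A-\hPi A}^2&\le(2+\gamma)\,\OPT.
\end{align*}
\end{theorem}

\begin{figure}[h]
\centering
\fbox{\parbox{0.94\textwidth}{
\textbf{Input:} the matrix $A$, the parameters $r,q,\kappa,\gamma$, and the choice of norm.
\begin{enumerate}
\item Over symmetric matrices $X$ and vectors $d\in\R^n$, minimize $\err(I-X)$ subject to
\[
0\preceq X\preceq I,\qquad \tr X\le r,\qquad X\preceq\diag(d),\qquad \norm{d}_s\le C_q\kappa^2 .
\]
\item Let $P$ project onto the eigenvectors of $X$ with eigenvalue at least $\gamma/(1+\gamma)$.
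\item Let $\hPi$ be the rank-$r$ PCA projection of $PA$. Return $P$ and $\hPi$.
\end{enumerate}}}
\caption{The algorithm. The choice of norm enters only through the objective in Step 1.}\label{fig:alg}
\end{figure}

\paragraph{Running time.}
Step 1 is a convex program whose objective and constraints are evaluated and separated by eigenvalue and vector norm computations. Its feasible set is bounded and contains a ball of inverse polynomial radius around $X=I/(4n)$, $d=\mathbf{1}/(2n)$. The ellipsoid method~\cite{GLS} therefore finds a feasible point within $\eta$ of optimal in time polynomial in the input size and $\log(1/\eta)$. As in~\cite{ACCV}, we state the results as if convex programs and eigendecompositions were computed exactly. If Step 1 has additive error $\eta$, the proofs below hold verbatim with $\OPT+\eta$ in place of $\OPT$ in the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
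By Lemma~\ref{lem:diag}(b), $\Pi^*$ is feasible in Step 1 for a suitable $d$. The solution $(X,d)$ found there thus has $\err(I-X)\le\OPT$.

An eigenvalue $x\in[0,1]$ of $X$ satisfies $1\le(1+1/\gamma)x$ if it is kept in Step 2, and $1<(1+\gamma)(1-x)$ if it is not. Hence
\begin{equation}\label{eq:two}
P\preceq(1+1/\gamma)X\qquad\text{and}\qquad I-P\preceq(1+\gamma)(I-X).
\end{equation}
Taking traces in the first inequality gives $\rank P\le(1+1/\gamma)r$. The same inequality gives $\Pi\preceq(1+1/\gamma)\diag(d)$ for every projection $\Pi\preceq P$. By Lemma~\ref{lem:diag}(a),
\begin{equation}\label{eq:inherit}
\norm{\Pi}_{q\to2}^2\le C_q(1+1/\gamma)\kappa^2\qquad\text{for every projection }\Pi\preceq P,
\end{equation}
and this includes $P$ and $\hPi$. Applying $\err$ to the second inequality gives $\err(I-P)\le(1+\gamma)\OPT$.

Finally, $P-\hPi$ is a projection and $P\Pi^*A$ has rank at most $r$. By the Eckart--Young theorem,
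\[
\err(P-\hPi)=\gnorm{PA-\hPi PA}^2\le\gnorm{PA-P\Pi^*A}^2\le\gnorm{A-\Pi^*A}^2=\OPT .
\]
Therefore $\err(I-\hPi)\le\err(I-P)+\err(P-\hPi)\le(2+\gamma)\OPT$.
\end{proof}

\subsection{Near-Optimal Error without Relaxing the Rank}\label{sec:sharp}

The additional $\OPT$ in the last line can be avoided. For Frobenius error the same algorithm already avoids it. For spectral error we multiply $PA$ on the right by a weight matrix before running PCA.

\begin{theorem}\label{thm:sharp}
For either norm and every $\gamma>0$, one can find in polynomial time a projection $\Pi$ with
\[
\rank\Pi\le r,\qquad \norm{\Pi}_{q\to2}\le\sqrt{C_q(1+1/\gamma)}\,\kappa,\qquad \gnorm{A-\Pi A}^2\le(1+\gamma)\,\OPT .
\]
\end{theorem}

\begin{proof}
Let $X$, $P$ and $\hPi$ be as in Figure~\ref{fig:alg}. We will choose $\Pi\preceq P$, so robustness follows from~\eqref{eq:inherit}.

\medskip\noindent\emph{Frobenius norm.}
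Take $\Pi=\hPi$. Let $Z=XP$, which is $X$ with its discarded eigenvalues set to zero. Then $Z=PZP$, $0\preceq Z\preceq I$ and $\tr Z\le r$. Comparing eigenvalues as in~\eqref{eq:two} gives $I-Z\preceq(1+\gamma)(I-X)$.

Let $PAA^\top P$ have eigenvalues $\mu_1\ge\dots\ge\mu_n\ge0$ and orthonormal eigenvectors $u_1,\dots,u_n$. The numbers $u_i^\top Zu_i$ lie in $[0,1]$ and sum to at most $r$, so
\[
\err(Z)=\sum_i\mu_i\,u_i^\top Zu_i\le\mu_1+\dots+\mu_r=\err(\hPi).
\]
In the Frobenius case $\err$ is linear. Hence $\err(I-\hPi)\le\err(I-Z)\le(1+\gamma)\OPT$.

\medskip\noindent\emph{Spectral norm.}
Let $\sigma$ be the $(r+1)$st largest singular value of $A$, or zero if $\rank A\le r$. By the Eckart--Young theorem, $\sigma^2\le\OPT$. Put
\[
\lambda=(1+\gamma)\max\{\err(I-X),\,\sigma^2\}\le(1+\gamma)\OPT .
\]
If $\lambda=0$, then $PA=A$ has rank at most $r$, and $\Pi=\hPi$ has zero error. Suppose $\lambda>0$. The discarded eigenvalues of $X$ are strictly below the threshold, so $I-P\preceq c\,(I-X)$ for some $c\in[1,1+\gamma)$. Thus $\err(I-P)<\lambda$, and we may define
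\[
N=\lambda I-A^\top(I-P)A\succ0,\qquad B=PAN^{-1/2}.
\]
Let $\Pi$ project onto the left singular vectors of $B$ with singular value greater than $1$. Then $\Pi\preceq P$. To bound its rank, observe that
\[
B^\top B-I=N^{-1/2}\big(A^\top A-\lambda I\big)N^{-1/2}.
\]
Since $\lambda\ge\sigma^2$, the matrix $A^\top A-\lambda I$ has at most $r$ positive eigenvalues. By Sylvester's law of inertia the same holds for $B^\top B-I$, so $\rank\Pi\le r$.

The choice of $\Pi$ gives $B^\top(I-\Pi)B\preceq I$, that is, $A^\top(P-\Pi)A\preceq N$. Adding $A^\top(I-P)A$ to both sides yields $A^\top(I-\Pi)A\preceq\lambda I$. Hence $\err(I-\Pi)\le\lambda\le(1+\gamma)\OPT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCV} P.~Awasthi, V.~Chatziafratis, X.~Chen and A.~Vijayaraghavan. Adversarially robust low dimensional representations. \emph{COLT}, PMLR 134:237--325, 2021. Theorem numbers refer to arXiv:1911.13268.

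\bibitem{ACV} P.~Awasthi, X.~Chen and A.~Vijayaraghavan. Estimating principal components under adversarial perturbations. \emph{COLT}, 2020. arXiv:2006.00602.

\bibitem{AJRV} P.~Awasthi, H.~Jain, A.~S.~Rawat and A.~Vijayaraghavan. Adversarial robustness via robust low rank representations. \emph{NeurIPS}, 2020. arXiv:2007.06555.

\bibitem{BDM} C.~Boutsidis, P.~Drineas and M.~Magdon-Ismail. Near-optimal column-based matrix reconstruction. \emph{SIAM Journal on Computing} 43(2), 2014. arXiv:1103.0995.

\bibitem{CPR} S.~O.~Chan, D.~Papailiopoulos and A.~Rubinstein. On the approximability of sparse PCA. \emph{COLT}, 2016.

\bibitem{Fan} K.~Fan. On a theorem of Weyl concerning eigenvalues of linear transformations I. \emph{Proceedings of the National Academy of Sciences} 35:652--655, 1949.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

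\bibitem{HMT} N.~Halko, P.-G.~Martinsson and J.~A.~Tropp. Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions. \emph{SIAM Review} 53(2), 2011.

\bibitem{KW} P.~Kacham and D.~P.~Woodruff. Reduced-rank regression with operator norm error. \emph{COLT}, 2021. arXiv:2011.04564.

\bibitem{Nesterov} Y.~Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. \emph{Optimization Methods and Software} 9, 1998.

\bibitem{Pisier} G.~Pisier. \emph{Factorization of Linear Operators and Geometry of Banach Spaces}. American Mathematical Society, 1986.

\bibitem{SR} K.~C.~Sou and A.~Rantzer. On generalized matrix approximation problem in the spectral norm. \emph{Linear Algebra and its Applications} 436, 2012.

\bibitem{Steinberg} D.~Steinberg. \emph{Computation of Matrix Norms with Applications to Robust Optimization}. Master's thesis, Technion, 2005.

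\bibitem{Szegedy} C.~Szegedy, W.~Zaremba, I.~Sutskever, J.~Bruna, D.~Erhan, I.~Goodfellow and R.~Fergus. Intriguing properties of neural networks. \emph{ICLR}, 2014.

\bibitem{Tropp} J.~A.~Tropp. Column subset selection, matrix factorization, and eigenvalue optimization. \emph{SODA}, 2009. arXiv:0806.4404.

\end{thebibliography}

\end{document}
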